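\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Quadratic growth of closed Reeb orbits]
{Quadratic growth of closed Reeb orbits on prequantization bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Reeb flows on a prequantization circle bundle over a closed
symplectically aspherical manifold of any dimension. We show that a
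single good nondegenerate closed orbit homotopic to a multiple of the
fibre, whose mean index is nonzero and not shared by another such orbit
in its class, forces at least $cT^2/\log T$ simple closed orbits of
period at most $T$. No twist or ellipticity condition is needed. It
follows that this bound holds for an explicit $C^2$-open and
$C^\infty$-dense set of contact forms. It also holds for every contact
form, degenerate or not, without a closed orbit of mean index zero in
the class of the fibre. The growth rate in the contact Conley theorem of
Ginzburg, G\"urel and Macarini is $T/\log T$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(B,\omega)$ be a closed connected symplectic manifold of dimension
$2n\ge 2$ with integral symplectic class, such that $\omega$ and
$c_1(B)$ vanish on $\pi_2(B)$. Let $\pi:M\to B$ be a
\emph{prequantization bundle}, that is, a principal $\R/\Z$-bundle with a
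connection form $\alpha_0$ satisfying $d\alpha_0=\pi^*\omega$. The
contact forms for the cooriented contact structure $\xi=\ker\alpha_0$
are the forms $\alpha=F\alpha_0$ with $F>0$. Since constant factors do
not affect the questions below, we normalize
$$
\min F=1 \qquad\text{and set}\qquad \Lambda:=\max F .
$$
The class $f\in\pi_1(M)$ of the fibre is central and has infinite order.
We denote by $\cP_k=\cP_k(\alpha)$ the set of closed Reeb orbits, simple
or not, which are freely homotopic to $f^k$. An orbit $z\in\cP_k$ has a
period $A(z)$, a mean index $\Delta(z)\in\R$ and, if it is
nondegenerate, a Conley--Zehnder index $\CZ(z)\in\Z$ (see
Section~\ref{ss:conv}). Let $P(T)\le\infty$ be the number of
\emph{simple} closed Reeb orbits of period at most $T$.

Reeb flows on $M$ are the contact counterparts of Hamiltonian
diffeomorphisms of $B$. The latter have infinitely many periodic orbits
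by the solution of the Conley conjecture~\cite{SZ,Hi,Gi}. Ginzburg,
G\"urel and Macarini~\cite{GGM} proved the contact version for weakly
nondegenerate Reeb flows over an aspherical base, and Ginzburg and
Shon~\cite{GS} gave a proof by symplectic homology for nondegenerate
flows. When $\cP_1$ is finite, their argument produces one simple orbit
in $\cP_p$ for each large prime $p$. This corresponds to the growth rate
$T/\log T$.

The expected growth is quadratic. Albach~\cite{Al} proved that
\begin{equation}\label{eq:exponent}
\liminf_{T\to\infty}\frac{\log P(T)}{\log T}\ge 2
\end{equation}
for reversible Finsler geodesic flows on $S^2$, and conjectured the same
for every three-dimensional Reeb flow with more than two closed orbits.
Albach, Hryniewicz and Oancea~\cite{AHO} ask whether this phenomenon
persists in all dimensions, and propose Hamiltonian diffeomorphisms of
aspherical manifolds as a test case. We consider the contact version of
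their question: does~\eqref{eq:exponent} hold for Reeb flows on
$(M,\xi)$?

Our main result gives three sufficient conditions. For $l\ge 1$,
$\delta\in\R$ and $a>0$ put
$$
S_l(\delta,a):=\{\,y\in\cP_l \ :\ \Delta(y)=\delta,\ A(y)\le \Lambda a\,\}.
$$

\begin{theorem}\label{thm:main}
Let $\alpha$ be a contact form for $\xi$. Assume that, for some
$l,\delta,a$, the set $S=S_l(\delta,a)$ satisfies one of the following
conditions.
\begin{itemize}
\item[(a)] $\delta\neq 0$, the orbits in $S$ are nondegenerate and have
Conley--Zehnder indices of the same parity, and one of them is good and
has period at most $a$.
\item[(b)] $\delta\ne 0$, the orbits in $S$ are simple, isolated in
$\cP_l$ and of period at most $a$, and the fixed point indices of their
return maps have nonzero sum.
\item[(c)] $\delta=0$, $a=l$, and $S$ is empty.
\end{itemize}
Then there are $c,L>0$ such that, for every sufficiently large prime
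$p$, the set $\cP_{lp}$ contains at least $cp$ orbits of period at most
$Lp$ whose multiplicity is prime to $p$. Moreover, there is $c'>0$ such
that
\begin{equation}\label{eq:growth}
P(T)\ \ge\ c'\,\frac{T^2}{\log T}\qquad\text{for all large } T.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Nothing is
assumed about the orbits outside $S$. In particular, the flow may have
degenerate or contractible closed orbits. To apply~(a) we need one orbit
to start from, and this is provided by the next lemma, proved in
Section~\ref{ss:log}.

\begin{lemma}\label{lem:start}
If the orbits in $\cP_l$ of period at most $l\Lambda$ are nondegenerate,
then one of them is good and has nonzero mean index.
\end{lemma}

Let us call $\alpha$ \emph{$l$-nonresonant} if the orbits in $\cP_l$ of
period at most $l\Lambda^2$ are nondegenerate, and any two of them with
the same mean index have Conley--Zehnder indices of the same parity.
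This is a condition on the linearized flow along finitely many orbits.

\begin{corollary}\label{cor:nonres}
If $\alpha$ is $l$-nonresonant for some $l\ge1$, then~\eqref{eq:growth}
holds.
\end{corollary}

\begin{proof}
Let $x$ be the orbit given by Lemma~\ref{lem:start}. Condition~(a) holds
with $\delta=\Delta(x)$ and $a=l\Lambda$.
\end{proof}

\begin{corollary}\label{cor:generic}
The $1$-nonresonant contact forms are $C^2$-open and $C^\infty$-dense.
Hence~\eqref{eq:exponent} and~\eqref{eq:growth} hold for an open and
dense set of contact forms on $(M,\xi)$, in every dimension.
\end{corollary}

\begin{proof}
Let $\alpha$ be $1$-nonresonant. By the Arzel\`a--Ascoli theorem, the
orbits which enter the definition for a $C^2$-close form are
continuations of those for $\alpha$. Under continuation the
Conley--Zehnder index is constant and the mean index is continuous. This
proves openness.

For density, first perturb $\alpha$ so that the orbits in $\cP_1$ of
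period at most $\Lambda^2+1$ are nondegenerate~\cite{Ro}. They are then
finite in number. Their underlying simple orbits $y_1,\dots,y_r$ are
distinct, because $f$ has infinite order. Multiplying $\alpha$ by $1+g$,
where $g$ is small, supported near $y_i$, and vanishes together with $dg$
along $y_i$, keeps $y_i$ closed. In this way one can replace the
linearized return map of $y_i$ by any nearby symplectic matrix. We choose
matrices with distinct eigenvalues, so that $\pm1$ is not an eigenvalue.

If $y_i$ is hyperbolic, then $\Delta=\CZ$ on its iterates. Otherwise it
has a simple eigenvalue on the unit circle, and rotating the
corresponding invariant plane changes the mean index. We can therefore
arrange that the nonhyperbolic orbits in question have pairwise distinct
nonintegral mean indices. The resulting form is $1$-nonresonant.
\end{proof}

\begin{corollary}\label{cor:hyp}
If the orbits in $\cP_1$ of period at most $\Lambda^2$ are hyperbolic,
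then~\eqref{eq:growth} holds.
\end{corollary}

\begin{proof}
These orbits satisfy $\Delta=\CZ$, so $\alpha$ is $1$-nonresonant.
\end{proof}

\begin{remark}
The Birkhoff--Lewis theorem~\cite{Mo} produces periodic orbits near an
orbit which has elliptic multipliers and satisfies a twist condition.
Theorem~\ref{thm:main} is a global statement and needs neither
assumption, as Corollary~\ref{cor:hyp} illustrates.
\end{remark}

\begin{remark}\label{rmk:open}
We do not prove~\eqref{eq:exponent} for \emph{all} contact forms. Our
results show that a counterexample would have to satisfy the following
two conditions for every $l\ge 1$. First, $\cP_l$ contains an orbit of
mean index zero. Second, every good nondegenerate orbit in $\cP_l$ of
nonzero mean index shares its mean index exactly with an orbit in $\cP_l$
which is degenerate or has index of the opposite parity.
\end{remark}

The proof uses the $p$-torsion in the $S^1$-equivariant local homology
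of a $p$-fold iterate. Counting periodic orbits of prime period by
$\Z/p$-equivariant topology is an established idea: see Farber and
Tabachnikov~\cite{FT} for billiards, and Shelukhin~\cite{Sh} and
\c{C}ineli, Ginzburg and G\"urel~\cite{CGG} for Floer theory over fields
of positive characteristic. Cutting a Floer complex at a degree in which
it has no generators is used in multiplicity results such as~\cite{AM}.
We separate the classes $f^k$ by the linking number filtration
of~\cite{GS}. The point of the present argument is that such a cut is
compatible with equivariant continuation maps. This prevents the torsion
from being confined between two missing degrees.

The paper is organized as follows. In Section~\ref{sec:Floer} we set up
equivariant Floer complexes for the classes $f^k$ and compare those of
$\alpha$ and $\alpha_0$. Section~\ref{sec:prep} contains two algebraic
lemmas and an elementary fact about iterates. The proof of
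Theorem~\ref{thm:main} occupies Section~\ref{sec:proof}.

\section{Equivariant Floer homology}\label{sec:Floer}

\subsection{Grading conventions}\label{ss:conv}
A loop $z$ in the class $f^k$ projects to a contractible loop in $B$. We
trivialize $z^*\xi=(\pi\circ z)^*TB$ by means of a spanning disc in $B$.
The homotopy class of this trivialization is independent of the disc
because $c_1(B)|_{\pi_2(B)}=0$, and it is compatible with iteration. All
indices refer to this trivialization. In particular, the closed orbits of
$\alpha_0$ have mean index zero.

The mean index depends continuously on the linearized flow, and
by~\cite{SZ} we have
\begin{equation}\label{eq:index}
\Delta(z^j)=j\Delta(z),\qquad\quad
|\CZ(z)-\Delta(z)|<n\quad\text{for nondegenerate }z .
\end{equation}
The fixed point index of the return map of a nondegenerate orbit is
$(-1)^{\CZ(z)+n}$. A nondegenerate orbit is \emph{good} if its index has
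the same parity as that of the underlying simple orbit, and \emph{bad}
otherwise. If $j$ is odd and $z^j$ is nondegenerate, then
$\CZ(z^j)\equiv\CZ(z)\pmod 2$. In that case $z^j$ is good if and only if
$z$ is good.

\subsection{$S^1$-complexes}
An \emph{$S^1$-complex} is a finitely generated free graded abelian group
$C$ with maps $\p_i$ of degree $2i-1$, $i\ge0$, such that
$\p=\sum_i u^i\p_i$ has square zero. Here $u$ is a variable of degree
$-2$. For a ring $R$ we set
$$
H^{S^1}_*(C;R):=H_*\bigl(C\otimes R[u,u^{-1}]/uR[u],\ \p\bigr).
$$
A \emph{morphism} is a chain map $\sum_{i\ge0} u^i\phi_i$ with
$\deg\phi_i=2i$. A \emph{homotopy} is a chain homotopy
$\sum_{i\ge 0}u^ih_i$ with $\deg h_i=2i+1$.

Floer complexes are $S^1$-complexes, continuation maps are morphisms, and
homotopies of continuation data induce homotopies. We refer
to~\cite{Se,BO2,GH,Zh} for this construction.

\subsection{The line bundle}\label{ss:bundle}
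Let $E\to B$ be the complex line bundle associated with $M$. For
$\eps>0$ we identify $E\setminus B$ with $(\eps,\infty)\times M$, where
the first coordinate is $r=\eps+\pi|v|^2$. Then $\Omega=d(r\alpha_0)$
extends to a symplectic form on $E$ which equals $\eps\omega$ on the zero
section $B$. The class $[\Omega]$, the class $c_1(TE)$ and the
intersection number with $B$ all vanish on $\pi_2(E)$.

Consequently, a loop $x$ in $E\setminus B$ which bounds a disc $\bar x$
in $E$ has a well-defined \emph{linking number} $\lk(x)=\bar x\cdot B$.
It equals $k$ exactly when $x$ is freely homotopic to $f^k$ in
$E\setminus B$. We use the conventions $\iota_{X_H}\Omega=-dH$ and
$$
\cA_H(x)=\int_{\bar x}\Omega-\int_0^1H\,dt .
$$
If $x$ avoids $B$, then
$\int_{\bar x}\Omega=\int_x r\alpha_0-\eps\,\lk(x)$. The differential
counts solutions of $\p_sw+J(\p_tw-X_H)=0$ with input $x_+$ at
$s=+\infty$ and output $x_-$ at $s=-\infty$. It decreases the action.

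All our Hamiltonians are equal to $\log r$, up to additive constants,
near $B$ and at infinity. All our almost complex structures agree in
these two regions with a fixed one, which preserves $TB$ and is
cylindrical at infinity. This has two consequences, for Floer cylinders
as well as for continuation cylinders and their parametrized versions.

First, at infinity the function $\varrho=r\circ w$ satisfies
$$
(\p_s^2+\p_t^2)\varrho=|\p_sw|^2-\varrho\,h''(\varrho)\,\p_s\varrho,
\qquad h=\log
$$
(see e.g.~\cite[Lemma~4.1]{CFO}). Thus $\varrho$ obeys the maximum
principle. There is no sphere bubbling, so the moduli spaces are compact
up to breaking.

Second, the graph of $w$ is a holomorphic curve in
$\R\times S^1\times E$, and $\R\times S^1\times B$ is an almost complex
hypersurface there. If $x_\pm$ avoid $B$, positivity of intersections
gives
\begin{equation}\label{eq:link}
\lk(x_+)-\lk(x_-)=w\cdot B\ge 0 .
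\end{equation}

\subsection{Logarithmic Hamiltonians}\label{ss:log}
For a nondegenerate orbit $z\in\cP_k$ of multiplicity $m(z)$, let $L(z)$
be the $S^1$-complex with two generators $\check z$ and $\hat z$, of
degrees $\CZ(z)-1$ and $\CZ(z)$, whose only nonzero operation is
$$
\p_1\check z=\pm m(z)\,\hat z\quad\text{if $z$ is good},\qquad\quad
\p_0\hat z=\pm2\,\check z\quad\text{if $z$ is bad}.
$$
The following proposition contains all the Floer theory that we need.

\begin{proposition}\label{prop:Floer}
Let $k\ge1$ and $t>0$. Assume that the orbits in $\cP_k$ of period at
most $\Lambda t$ are nondegenerate, and that $t$ and $\Lambda t$ differ
from $k$ and from the periods of these orbits. Then there are
$S^1$-complexes $C\subset C'$ and $D$ with the following properties.
\begin{itemize}
\item[(i)] $C'$ has a filtration by $S^1$-subcomplexes whose successive
quotients are the complexes $L(z)$, one for each $z\in\cP_k$ with
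$A(z)<\Lambda t$. The subcomplex $C$ is the term of this filtration
formed by the orbits with $A(z)<t$.
\item[(ii)] $D$ is concentrated in degrees $[-n-1,n+1]$. Up to a shift,
$H^{S^1}_*(D;R)$ is the equivariant homology of $M$ for the circle
action which runs $k$ times through the fibres.
\item[(iii)] The inclusion $C\to C'$ factors through $D$ up to homotopy.
\item[(iv)] If $t>k$, the identity of $D$ factors through $C'$ up to
homotopy.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a function $\chi:[\eps,\infty)\to[0,1]$ with $|r\chi'(r)|\le1$
which equals $1$ on $[e^3\eps,r_1]$ and vanishes near $\eps$ and near
infinity. Define
$$
H_0:=\log r,\qquad H:=\log r-\chi(r)\log F,
$$
so that
\begin{equation}\label{eq:sandwich}
H\le H_0\le H+\log\Lambda .
\end{equation}
Where $\chi=1$ we have $H=\log\rho$ and $r\alpha_0=\rho\alpha$, with
$\rho=r/F$. There $X_H$ is the Reeb field of $\alpha$ divided by $\rho$.
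A Reeb orbit $z\in\cP_k$ thus gives a circle of $1$-periodic orbits on
the level $\rho=1/A(z)$. Their action is $\beta(A(z))$, where
$$
\beta(\tau):=\log\tau+1-\eps k .
$$

We claim that, for $r_1$ large and $\eps$ small, $H$ has no other orbits
with linking number $k$ and action below $\beta(\Lambda t)$. In the
cylindrical metric $X_H$ has size $O(1/r)$. An orbit which meets
$\{r\ge r_1\}$ is therefore short, and has linking number zero. On the
other hand, $r\alpha_0(X_H)=r\p_rH$ is bounded by $1+\log\Lambda$ and $H$
is constant along orbits. Hence an orbit of linking number $k$ which
meets $\{r\le e^3\eps\}$ has action at least $-\log\eps-\mathrm{const}$.
This proves the claim. The orbits of $H$ and $H_0$ which meet $B$ are
constant and have action $-\log\eps$. For small $\eps$ they also lie
above $\beta(\Lambda t)$.

Now perturb $H$ and $H_0$ near their orbits of linking number $k$ in the
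usual time-dependent way. Consider a broken cylinder which connects two
orbits of linking number $k$ and action below $\beta(\Lambda t)$. The
actions of its intermediate orbits are bounded from above independently
of $\eps$. For small $\eps$ these orbits therefore avoid $B$, and
by~\eqref{eq:link} they have linking number $k$. It follows that the
orbits of linking number $k$ and action below $\beta(\tau)$, for
$\tau\in\{t,\Lambda t\}$, generate $S^1$-complexes $CF^\tau(H)$ and
$CF^\tau(H_0)$, and that continuation maps and homotopies are defined on
them. We grade these complexes by the trivialization of
Section~\ref{ss:conv}, extended by $\p_r$ and the Reeb field. For degree
reasons only finitely many of the operations $\p_i$, $\phi_i$, $h_i$ are
involved. The errors in the action estimates which are caused by the
perturbations can thus be made arbitrarily small.

Set $C=CF^t(H)$ and $C'=CF^{\Lambda t}(H)$. The filtration in~(i) is the
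action filtration. The local complex of a transversally nondegenerate
circle of orbits is computed in~\cite{BO1} (the operation $\p_0$) and
in~\cite{BO2,GH,Zh} (the operation $\p_1$). These references use convex
functions of $\rho$. The computation is local, and the concavity of the
logarithm only lowers both degrees by one.

The orbits of $H_0$ with linking number $k$ form a single Morse--Bott
manifold $\{r=1/k\}\cong M$, of action $\beta(k)$ and mean index zero.
Let $D$ be its $S^1$-complex. Then $CF^\tau(H_0)$ is $D$ for $\tau>k$ and
zero for $\tau<k$. The degree bound in~(ii) is the inequality
in~\eqref{eq:index} for dimension $2n+2$. The description of
$H^{S^1}_*(D)$ is the Morse--Bott computation of equivariant Floer
homology. The orientation system is trivial because the linearized Reeb
flow of $\alpha_0$ is complex linear (see~\cite{KvK}).

Finally, \eqref{eq:sandwich} yields continuation morphisms
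$$
CF^t(H)\longrightarrow CF^t(H_0)\longrightarrow CF^{\Lambda t}(H)
\longrightarrow CF^{\Lambda t}(H_0).
$$
The composition of two consecutive arrows is homotopic to the inclusion.
This proves~(iii) and~(iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Take $k=l$ and $t>l$ so close to $l$ that no orbit in $\cP_l$ has period
in $(l\Lambda,t\Lambda]$. This is possible by nondegeneracy. By~(ii)
and~(iv), $H^{S^1}_*(C';\Q)$ contains a shifted copy of $H_*(B;\Q)$. The
group $H^{S^1}_*(L(z);\Q)$ vanishes if $z$ is bad, and is concentrated in
degree $\CZ(z)-1$ if $z$ is good. By~(i) there are two good orbits of
period at most $l\Lambda$ whose indices differ by $2n$.
By~\eqref{eq:index} they cannot both have mean index zero.
\end{proof}

\section{Preparation for the proof of the main result}\label{sec:prep}

\subsection{Truncation by the degree}
Let $m_-<m_+$ be integers, and let $C$ be an $S^1$-complex which vanishes
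in the degrees $m_-$ and $m_+$. We call
$$
\overline C:=C_{>m_-}/C_{>m_+}
$$
the \emph{band} of $C$ between $m_-$ and $m_+$.

\begin{lemma}\label{lem:band}
The band $\overline C$ is an $S^1$-complex. Morphisms and homotopies
between $S^1$-complexes which vanish in the degrees $m_\pm$ induce
morphisms and homotopies of their bands, compatibly with composition.
\end{lemma}

\begin{proof}
The maps $\p_i$ for $i\ge1$, and all components $\phi_i$ and $h_i$ of
morphisms and homotopies, have nonnegative degree. They therefore
preserve the subgroups of degree greater than $m_\pm$. The remaining map
$\p_0$ has degree $-1$, and it preserves $C_{>m_\pm}$ because
$C_{m_\pm}=0$.
\end{proof}

\subsection{Torsion in high degrees}
Fix an odd prime $p$ and write $H_j(\cdot)$ for
$H^{S^1}_j(\,\cdot\,;\Z_{(p)})$. We call a nondegenerate orbit $z$
\emph{essential} if it is good and $p$ divides $m(z)$.

\begin{lemma}\label{lem:torsion}
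Let $K'$ be an $S^1$-complex concentrated in degrees less than $m$,
with a filtration whose successive quotients have the form $L(z)$. Let
$K\subset K'$ be a term of the filtration.
\begin{itemize}
\item[(1)] If no orbit of $K'$ is essential, then $H_j(K')=0$ for $j>m$.
\item[(2)] Suppose that the indices of the essential orbits of $K'$ have
the same parity, and that one of these orbits belongs to $K$. Then
$H_*(K)\to H_*(K')$ is nonzero.
\item[(3)] Suppose that all essential orbits of $K'$ belong to $K$ and
have multiplicity $p$, and that the sum of $(-1)^{\CZ(z)}$ over them is
nonzero. Then $H_*(K)\to H_*(K')$ is nonzero.
\end{itemize}
\end{lemma}

\begin{proof}
If $z$ is bad, then $H_*(L(z))=0$ because $2$ is invertible. If $z$ is
good, the differential sends $u^{-i}\check z$ to
$\pm m(z)u^{-i+1}\hat z$ for $i\ge1$. For $j>m$ we obtain
\begin{equation}\label{eq:local}
H_j(L(z))=
\begin{cases}
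\Z_{(p)}/m(z)\ne0, & z\text{ essential and } j\equiv\CZ(z)\!\!\pmod 2,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
Assertion~(1) follows from the long exact sequences of the filtration.

In case~(2), choose $j>m+1$ of the same parity as the indices of the
essential orbits. By~\eqref{eq:local}, all subquotients of the filtration
have vanishing homology in the degrees $j\pm1$. The long exact sequences
therefore become short exact in degree $j$. This shows that $H_j(K)\ne0$
and that $H_j(K)\to H_j(K')$ is injective.

In case~(3), applying~(1) to $K'/K$ shows that $H_j(K)\to H_j(K')$ is an
isomorphism for $j>m$. It remains to see that one of these groups is
nonzero. On the chain level, multiplication by $u$ is surjective and its
kernel is concentrated in degrees less than $m$. Hence
$u:H_{j+2}\to H_j$ is a natural isomorphism for $j>m$, and in high
degrees the long exact sequences close up to exact hexagons of finite
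groups. For $2i>m+1$ the ratio $|H_{2i}|/|H_{2i+1}|$ is thus
multiplicative along the filtration. By~\eqref{eq:local} its value for
$K$ is $p^e$, where $e$ is the sum of $(-1)^{\CZ(z)}$ over the essential
orbits. Since $e\ne0$, the claim follows.
\end{proof}

\subsection{Iterates}
We allow torsion in $\pi_1(B)$, so that $f$ need not be primitive. The
next lemma shows that this causes no difficulty.

\begin{lemma}\label{lem:iterates}
Fix $l\ge1$ and $L>0$.
\begin{itemize}
\item[(1)] There are $p_0$ and a $C^1$-neighbourhood of $\alpha$ such
that the following holds for all primes $p\ge p_0$ and all $\alpha'$ in
this neighbourhood. If $z\in\cP_{lp}(\alpha')$ has period at most $Lp$
and $p$ divides $m(z)$, then $z=y^p$ with $y\in\cP_l(\alpha')$.
\item[(2)] Let $p,q$ be primes, and let $z\in\cP_{lp}$ and
$z'\in\cP_{lq}$ cover the same simple orbit. If $p$ does not divide
$m(z)$, then $p=q$ and $z=z'$.
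\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $z=y^p$, and let $g\in\pi_1(M)$ represent $y$. Since
$A(y)\le L$, the length of $y$ is bounded independently of $p$ and
$\alpha'$. So $g$ lies in one of finitely many conjugacy classes. As $f$
is central, $(gf^{-l})^p=1$. The order of $gf^{-l}$ takes only finitely
many values, and for large $p$ we conclude that $g=f^l$.

(2) If $g$ represents the simple orbit, then $g^{m(z)}=f^{lp}$ and
$g^{m(z')}=f^{lq}$. Since $f$ has infinite order, $p\,m(z')=q\,m(z)$.
This forces $p=q$ and $m(z)=m(z')$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We show that, on at least one side of $p\delta$, the mean indices of
orbits in $\cP_{lp}$ fill an interval of length proportional to $p$ with
bounded gaps. If this failed, we could cut a band around the degree
$p\delta$ out of the Floer complex. In high degrees the equivariant
homology of this band sees only the $p$-th iterates of the orbits in $S$.
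In cases~(a) and~(b) it is too large to factor through the complex of
$\alpha_0$. In case~(c) it is too small to contain the homology of that
complex.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\mbox{}

\smallskip\noindent{\bf Step 1.}
{\it There are $L>\Lambda a$ and $\eta>0$ such that}
\begin{equation}\label{eq:isolate}
y\in\cP_l,\quad A(y)\le L,\quad |\Delta(y)-\delta|\le2\eta
\qquad\Longrightarrow\qquad y\in S .
\end{equation}

Otherwise there are orbits $y_i\in\cP_l\setminus S$ with
$\Delta(y_i)\to\delta$ and $\limsup A(y_i)\le\Lambda a$. A subsequence
converges to an orbit in $S$. This is impossible, because in all three
cases the orbits in $S$ are isolated in $\cP_l$. The same argument shows
that $S$ is finite. If $\delta\ne0$ we also require $\eta<|\delta|/2$.

\medskip
From now on $p\ge p_0$ is an odd prime with $p\eta>n+3$, where $p_0$ is
as in Lemma~\ref{lem:iterates}. We call an integer $m$ \emph{occupied} if
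there is an orbit $z\in\cP_{lp}(\alpha)$ with
$$
A(z)\le Lp\qquad\text{and}\qquad|\Delta(z)-m|\le n+1 .
$$
In Steps~2 to~4 we prove the following claim.

\begin{center}
\emph{All integers in one of the intervals
$I_-=[\,p\delta-p\eta,\ p\delta-n-2\,]$\\
and $I_+=[\,p\delta+n+2,\ p\delta+p\eta\,]$ are occupied.}
\end{center}

\noindent
Suppose to the contrary that $m_\pm\in I_\pm$ are not occupied.

\medskip\noindent{\bf Step 2.}
{\it Construction of the bands.}

Fix $t_0$ with $pa<t_0$ and $\Lambda t_0<pL$. Let $\alpha'$ be a
nondegenerate normalized contact form which is $C^\infty$-close to
$\alpha$, and let $\Lambda'$ be the corresponding constant. Choose $t$
close to $t_0$, with $pa<t$ and $\Lambda't<pL$, such that
Proposition~\ref{prop:Floer} applies to $\alpha'$, $k=lp$ and $t$. We
obtain complexes $C\subset C'$ and $D$.

The prime $p$ is fixed at this point. By the Arzel\`a--Ascoli theorem and
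the continuity of the mean index, the following statements hold once
$\alpha'$ is close enough to $\alpha$.
\begin{itemize}
\item Every $z\in\cP_{lp}(\alpha')$ with $A(z)\le pL$ satisfies
$|\Delta(z)-m_\pm|>n+1$.
\item The set $S'$ of orbits $y\in\cP_l(\alpha')$ with $A(y)\le L$ and
$|\Delta(y)-\delta|\le 2\eta$ consists exactly of the orbits into which
those of $S$ are perturbed. This uses~\eqref{eq:isolate}.
\item Every $y\in S'$ satisfies $|\Delta(y^p)-p\delta|<1$. If $y$ comes
from an orbit of period at most $a$, then $A(y^p)<t$.
\end{itemize}

By~\eqref{eq:index}, the degrees of the generators of $L(z)$ lie within
$n+1$ of $\Delta(z)$. The first statement thus shows that $C$ and $C'$
vanish in the degrees $m_\pm$, so that the bands
$\overline C\subset\overline{C'}$ are defined. The two generators of
$L(z)$ have consecutive degrees, hence either both or none of them lie
in the band. Therefore $\overline{C'}$ is again filtered with quotients
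$L(z)$, and Lemma~\ref{lem:torsion} applies to it with $m=m_+$.

Let $z$ be an orbit of $\overline{C'}$ whose multiplicity is divisible by
$p$. By Lemma~\ref{lem:iterates} we have $z=y^p$ with
$y\in\cP_l(\alpha')$ and $A(y)\le L$. Moreover
$$
p\,|\Delta(y)-\delta|=|\Delta(z)-p\delta|\le p\eta+n+1\le 2p\eta .
$$
Thus \emph{every essential orbit of $\overline{C'}$ is the $p$-th iterate
of an orbit in $S'$.} Conversely, let $y\in S'$ come from an orbit of
period at most $a$. The third statement and~\eqref{eq:index} show that
$y^p$ belongs to $\overline C$.

\medskip\noindent{\bf Step 3.}
{\it Contradiction in cases {\rm(a)} and {\rm(b)}.}

In case~(a), each orbit in $S$ has a unique continuation in $S'$, with
the same index, and good orbits continue to good ones. Since $p$ is odd,
the essential orbits of $\overline{C'}$ have indices of the same parity.
The good orbit of period at most $a$ gives an essential orbit of
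$\overline C$. So Lemma~\ref{lem:torsion}(2) applies.

In case~(b), the orbits in $S'$ are simple. Their $p$-th iterates are
therefore good and have multiplicity $p$, and all of them belong to
$\overline C$. By the homotopy invariance of the fixed point index,
$$
\sum_{y\in S'}(-1)^{\CZ(y^p)}=\sum_{y\in S'}(-1)^{\CZ(y)}
$$
equals, up to sign, the sum of the fixed point indices of the orbits in
$S$. This sum is nonzero, so Lemma~\ref{lem:torsion}(3) applies.

In both cases the map $H_*(\overline C)\to H_*(\overline{C'})$ is
nonzero. On the other hand, $m_-$ and $m_+$ have the same sign and
$$
|m_\pm|\ge p(|\delta|-\eta)>p\eta>n+1 .
$$
By Proposition~\ref{prop:Floer}(ii), the complex $D$ vanishes in all
degrees in $[m_-,m_+]$, and $\overline D=0$. By
Proposition~\ref{prop:Floer}(iii) and Lemma~\ref{lem:band}, the inclusion
$\overline C\to\overline{C'}$ factors through $\overline D$ up to
homotopy. This is a contradiction.

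\medskip\noindent{\bf Step 4.}
{\it Contradiction in case {\rm(c)}.}

Now $S'$ is empty, so $H_j(\overline{C'})=0$ for $j>m_+$ by
Lemma~\ref{lem:torsion}(1). Since $m_-\le-n-2$ and $m_+\ge n+2$, we have
$\overline D=D$. Moreover $t>pa=k$. By Proposition~\ref{prop:Floer}(iv)
and Lemma~\ref{lem:band}, the identity of $H_*(D)$ factors through
$H_*(\overline{C'})$. Hence $H_j(D)=0$ for all large $j$.

However, the circle acts on $M$ with isotropy group $\Z/lp$. The
generator of $H^2(BS^1;\Z/p)$ restricts to a nonnilpotent class in the
equivariant cohomology $H^*(B(\Z/lp);\Z/p)$ of a fibre. Therefore
$H^*_{S^1}(M;\Z/p)$ is nonzero in every nonnegative even degree. By the
universal coefficient theorem and Proposition~\ref{prop:Floer}(ii),
$H_j(D)\ne0$ for infinitely many $j$. This contradiction completes the
proof of the claim.

\medskip\noindent{\bf Step 5.}
{\it Counting the orbits.}

Each of the intervals $I_\pm$ contains at least $p\eta-n-3$ integers, and
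one orbit occupies at most $2n+3$ integers. By the claim, there are at
least
$$
\frac{p\eta-n-3}{2n+3}
$$
orbits $z\in\cP_{lp}(\alpha)$ with $A(z)\le Lp$ and
$1\le|\Delta(z)-p\delta|\le p\eta+n+1$.

Suppose that $p$ divides the multiplicity of such an orbit. Then $z=y^p$
with $y\in\cP_l$, $A(y)\le L$ and $0<|\Delta(y)-\delta|\le2\eta$, which
contradicts~\eqref{eq:isolate}. This proves the first assertion of the
theorem, with $c=\eta/(4n+6)$.

By Lemma~\ref{lem:iterates}(2), the orbits found for all large primes
$p\ge p_1$ have pairwise distinct underlying simple orbits. Hence
$$
P(T)\ \ge\ c\sum_{p_1\le p\le T/L}p ,
$$
where the sum runs over primes. By the prime number theorem the sum is
asymptotic to $T^2/(2L^2\log T)$. This proves~\eqref{eq:growth}.
\end{proof}

\noindent{\bf Remarks on the proof.}

1. The proof also locates the orbits. The closure of the set of
normalized mean indices $\Delta(z)/k$, for $z\in\cP_k$ and $k\ge1$,
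contains one of the two intervals of length $\eta/l$ with endpoint
$\delta/l$. In this sense Theorem~\ref{thm:main} is a statement of
Poincar\'e--Birkhoff type.

2. The assumptions on the parity in~(a) and on the sum of the indices
in~(b) serve only to prevent the torsion classes of different orbits in
$S$ from cancelling one another inside the band. The argument does not
rule out such a cancellation for two orbits of opposite parity and equal
mean index. This is the origin of the case left open in
Remark~\ref{rmk:open}.

\end{document}
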